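\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\kL}{\mathfrak{k}}
\newcommand{\pL}{\mathfrak{p}}
\newcommand{\tL}{\mathfrak{t}}
\newcommand{\qL}{\mathfrak{q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Cl}{\operatorname{Cl}}
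\newcommand{\bs}{\backslash}

\begin{document}

\title[Analytic torsion for arbitrary highest weights]
{The asymptotics of the analytic torsion for arbitrary sequences of highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{analytic torsion, hyperbolic manifolds, locally symmetric manifolds}
\subjclass{Primary: 58J52, Secondary: 11M36}

\begin{abstract}
We bound the difference between the analytic torsion and the $L^2$-torsion of
a compact locally symmetric manifold, uniformly in the manifold and in all
strongly acyclic representations. For hyperbolic manifolds the exponential
rate of the bound is optimal. For self-conjugate representations we obtain the
asymptotics on certain hyperbolic $3$-manifolds, after a small generic unitary
twist.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected linear semisimple Lie group without compact factors,
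with maximal compact subgroup $K$ and Cartan involution $\theta$. We give
$\widetilde X=G/K$ the metric induced by a fixed positive multiple of the
Killing form. For $G=\Spin(d,1)$ we normalize the curvature to be $-1$. Consider
a compact quotient $X=\Gamma\bs\widetilde X$ by a torsion free lattice. Put
$d=\dim X$, and let $\ell_X$ be the length of a shortest closed geodesic.
An irreducible finite-dimensional representation $\tau$ of $G$ and a
finite-dimensional unitary representation $\chi$ of $\Gamma$ define a flat
bundle with holonomy $\tau\otimes\chi$, which carries the admissible metric of
\cite{MM}. If $\zeta_p$ is the zeta function of the Laplacian
$\Delta_p=\Delta_p(\tau,\chi)$ on $p$-forms with values in this bundle, the
analytic torsion is given by
\[
\log T_X(\tau,\chi)=\frac12\sum_{p=0}^d(-1)^pp\,\zeta_p'(0).
\]
We omit $\chi$ when it is trivial, and write $T_X^{(2)}(\tau)$ for the
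$L^2$-torsion \cite{Lo}. One has $T_X(\tau)=1$ unless
$\rk_\C G-\rk_\C K=1$ \cite{BMZ}, \cite{MP2}. We therefore assume throughout
that this difference is $1$. Then $d=2n+1$ is odd.

Let $G=\Spin(2n+1,1)$, fix natural numbers $\tau_1\ge\dots\ge\tau_{n+1}$, and
let $\tau(m)$ have highest weight $(\tau_1+m,\dots,\tau_{n+1}+m)$. Extending
the three-dimensional result of \cite{Mu2}, M\"uller and Pfaff \cite{MP1}
proved that
\begin{equation}\label{mp}
\log T_X(\tau(m))=\vol(X)P_\tau(m)+O(e^{-cm})
\end{equation}
for some $c>0$, where $\vol(X)P_\tau(m)=\log T_X^{(2)}(\tau(m))$ is a
polynomial in $m$. Rays of highest weights on general locally symmetric
manifolds were treated by Bismut, Ma and Zhang \cite{BMZ} and by M\"uller and
Pfaff \cite{MP2}. Liu \cite{Li} extended this to orbifolds, and Ma \cite{Ma}
obtained full expansions for more general families of bundles. All these
results require the bottom of the spectrum to grow like $m^2$, and their
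constants depend on $X$ and on the ray. For instance, they do not apply to the
weights $(m,1)$ of $\Spin(3,1)$. In the other direction, Bergeron and Venkatesh
\cite{BV} fix $\tau$ and let $\ell_X\to\infty$.

Our aim is one estimate which is uniform in $X$ and $\tau$. Let $\Lambda$ be
the highest weight of $\tau$ for a $\theta$-stable system of positive roots,
let $\rho$ be the half sum of these roots, and put
\[
\lambda=\Lambda+\rho,\qquad
\kappa=\tfrac12|\Lambda-\theta\Lambda|,\qquad
v=\vol(X)\dim\tau\dim\chi .
\]
Thus $\kappa>0$ if and only if $\tau\not\cong\tau_\theta:=\tau\circ\theta$,
which is the strongly acyclic case. For $\Spin(2n+1,1)$, $\kappa$ is the
absolute value of the last coordinate of the highest weight. The main theorem
is as follows.

\begin{theo}\label{main}
For every $\varepsilon>0$ there is a constant $C=C(G,\varepsilon)$ such that
\[
\bigl|\log T_X(\tau,\chi)-\dim\chi\cdot\log T_X^{(2)}(\tau)\bigr|
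\le C\,v\,\kappa^{d-1}e^{-\kappa\ell_X}
\]
for all $X$ with $\ell_X\ge\varepsilon$, all $\tau\not\cong\tau_\theta$ and all
unitary $\chi$.
\end{theo}

The right hand side is $O(v)$. It is of lower order than the $L^2$-torsion, by
the following uniform version of the computations in \cite[\S5]{BV} and
\cite{MP2}.

\begin{prop}\label{size}
Let $\gL$ be simple. There are $c,C>0$, depending only on $G$, such that for
all $\tau$
\[
c\,|\lambda|\le\frac{(-1)^n\log T_X^{(2)}(\tau)}{\vol(X)\dim\tau}\le C|\lambda|.
\]
\end{prop}

\begin{corollary}\label{ratio}
Let $\gL$ be simple. For $\ell_X\ge\varepsilon$ and $\tau\not\cong\tau_\theta$
we have
\[
\left|\frac{\log T_X(\tau,\chi)}{\dim\chi\cdot\log T^{(2)}_X(\tau)}-1\right|
\le C(G,\varepsilon)\frac{e^{-\kappa\ell_X/2}}{|\lambda|}.
\]
In particular, the quotient tends to $1$ along every sequence of such triples
$(X,\tau,\chi)$ with $|\lambda|+\ell_X\to\infty$.
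\end{corollary}

By \cite{Mu1} the same statements hold for the Reidemeister torsion. For
hyperbolic manifolds, Theorem \ref{main} shows that \eqref{mp} holds for every
$c<\ell_X$. The exponent $\ell_X$ cannot be improved for any $X$.

\begin{theo}\label{sharp}
Let $X$ be hyperbolic. The error term in \eqref{mp} is
$O(m^{n(n-1)/2}e^{-m\ell_X})$. If $\tau(m)$ has highest weight $(m,\dots,m)$,
then
\[
\limsup_{m\to\infty}\,e^{m\ell_X}
\bigl|\log T_X(\tau(m))-\log T^{(2)}_X(\tau(m))\bigr|>0 .
\]
\end{theo}

There remain the self-conjugate representations $\tau\cong\tau_\theta$, for
which there is no spectral gap. Their asymptotics is posed as an open problem
in \cite{MP2}. We show that the eigenvalues near zero are the only obstacle.

\begin{theo}\label{wall}
For $\ell_X\ge\varepsilon$ and $\tau\cong\tau_\theta$ we have
\[
\log T_X(\tau,\chi)=\dim\chi\cdot\log T_X^{(2)}(\tau)
+\frac12\sum_{p=0}^d(-1)^pp\sum_{\substack{\mu\in\operatorname{spec}\Delta_p\\0<\mu<1}}
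\log\frac1\mu+O(v),
\]
where eigenvalues are counted with multiplicity and the implied constant
depends only on $G$ and $\varepsilon$.
\end{theo}

The self-conjugate representations of $\Spin(3,1)=\operatorname{SL}_2(\C)$ are
$V_m=\Sym^m\otimes\overline{\Sym^m}$, and
$\log T_X^{(2)}(V_m)=-\vol(X)(m+1)^3/6\pi$. For these, Theorem \ref{wall} gives
one of the two expected inequalities on every closed hyperbolic $3$-manifold
(Corollary \ref{oneside}). For certain manifolds we prove the other one after
a perturbation of the coefficients.

\begin{theo}\label{generic}
Let $P\subset\bH^3$ be a compact right-angled polyhedron with $N$ faces. Its
reflection orbifold is covered by a closed hyperbolic manifold
$X=\Gamma\bs\bH^3$ with the following property. There are representations
$\chi_z$ of $\Gamma$ of dimension $2^N$, depending polynomially on $z\in\C$,
such that $\chi_0$ is trivial, $\chi_z$ is unitarizable for $z$ in a real
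interval $I$ around $0$, and
\[
\log T_X(V_m,\chi_z)=-2^N\,\frac{\vol(X)}{6\pi}\,m^3+O_z(m^2\log m),
\quad m\to\infty,
\]
for all $z\in I$ outside a set of Hausdorff dimension zero. For such $z$,
\[
\log T_X(\tau,\chi_z)\sim2^N\log T_X^{(2)}(\tau)
\]
as $\tau$ tends to infinity through all irreducible representations of $G$.
\end{theo}

We do not know whether $z=0$ is exceptional. The untwisted problem for
$\tau\cong\tau_\theta$ is thus not solved here.

Let us describe the proofs. In \cite{MP1} and \cite{MP2} the heat kernel of
$\Delta_p$ is dominated by the scalar one. This needs a lower bound for the
zero order term in the Weitzenb\"ock formula, and for the weights $(m,1)$ that
term has the eigenvalue $-(m+1)$. We prove instead that the heat kernel on the
diagonal is $O(t^{-d/2}\dim\tau)$, uniformly in $\tau$. The formulas of Bismut
and Kirillov, which were combined for rays in \cite{BMZ} and \cite{Li}, reduce
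this to a bound for the volume of a real algebraic manifold of bounded degree.
Theorem \ref{main} then follows from finite propagation speed. For Theorem
\ref{generic} we connect the trivial representation to a spinor representation
by deforming a Clifford algebra. Along this path the torsion is a polynomial of
degree $O(m^2)$. At the spinor end all constituents have $\kappa=1/2$, so
Theorem \ref{main} shows that its logarithm is of size $m^3$ there. The degree
is too small for this to change much at a generic point of the path.

Section \ref{prel} contains the notation and the spectral gap. The uniform heat
kernel bound is proved in section \ref{heat}, and the $L^2$-torsion is
estimated in section \ref{l2}. In section \ref{proofs} we prove Theorems
\ref{main}, \ref{sharp} and \ref{wall}. Section \ref{three} is devoted to
Theorem \ref{generic}.

\section{Preliminaries}\label{prel}

Unless stated otherwise, $\ell_X\ge\varepsilon$, and $c,C$ denote positive
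constants which depend only on $G$ and $\varepsilon$.

\subsection{}
Let $\gL=\kL\oplus\pL$ be the Cartan decomposition and $\tL\subset\kL$ a Cartan
subalgebra. Its centralizer in $\gL$ is a Cartan subalgebra $\tL\oplus\R H$,
where $H\in\pL$ is a unit vector. The invariant form
$\langle\cdot,\cdot\rangle$ is positive definite on $\qL=i\kL\oplus\pL$, and we
use it to regard roots and weights as elements of $i\tL\oplus\R H$. No root
vanishes on $\tL$. We define the positive roots $\Delta^+$ by a generic element
of $i\tL$. Then $\theta$ permutes $\Delta^+$. The restrictions of the positive
roots to $\tL$ are, with multiplicity, the positive roots of $\kL_\C$ and $n$
further weights $\beta_1,\dots,\beta_n$. The weights of $\pL_\C$ are
$0,\pm\beta_1,\dots,\pm\beta_n$.

Put $\Pi(Y)=\prod_{\alpha\in\Delta^+}\langle\alpha,Y\rangle$. This polynomial
is harmonic and $\theta$-invariant, and $\dim\tau=\Pi(\lambda)/\Pi(\rho)$.
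For $w$ in the Weyl group $W$ of $\gL_\C$ we write
\[
w\lambda=\xi_w+x_wH,\qquad \xi_w\in i\tL,\quad x_w\in\R .
\]
The distance between two $W$-orbits is attained at their dominant elements.
Since $\lambda$ and $\theta\lambda$ are dominant and $\theta$ normalizes $W$, we
get
\begin{equation}\label{xw}
|x_w|=\tfrac12|w\lambda-\theta w\lambda|\ge\tfrac12|\lambda-\theta\lambda|=\kappa .
\end{equation}
As $\Lambda-\theta\Lambda$ lies in the weight lattice, either $\kappa=0$ or
$\kappa\ge c$.

\subsection{}
Identify $p$-forms with sections of the locally homogeneous bundle associated
to $\Lambda^p\pL^*\otimes V_\tau$, twisted by $\chi$. If $\Omega$ is the Casimir
element, Kuga's formula \cite[(6.9)]{MM} reads
\begin{equation}\label{kuga}
\Delta_p=-\Omega+|\lambda|^2-|\rho|^2 .
\end{equation}
Let $\widetilde\Delta_p$ be the lift of $\Delta_p$ to $\widetilde X$. The
$\Gamma$-trace $\Tr_\Gamma$ of a function of $\widetilde\Delta_p$ is $\vol(X)$
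times the trace of its kernel at a point of the diagonal. We write
$\Tr_\Gamma e^{-t\widetilde\Delta_p}=\vol(X)\dim\chi\cdot h_t^p$, where the
number $h_t^p$ does not depend on $X$ or $\chi$. Put
\[
k_t=\sum_p(-1)^pp\,h_t^p,\qquad
K(t)=\sum_p(-1)^pp\Tr e^{-t\Delta_p},\qquad
b=\sum_p(-1)^pp\dim\ker\Delta_p,
\]
and $K^{(2)}(t)=\vol(X)\dim\chi\cdot k_t$. With
\[
\cM(F)=\frac12\frac{d}{ds}\left(\frac1{\Gamma(s)}\int_0^1t^{s-1}F(t)\,dt\right)
\bigg|_{s=0}+\frac12\int_1^\infty F(t)\frac{dt}t
\]
we have
\begin{equation}\label{deftor}
\log T_X(\tau,\chi)=\cM(K-b),\qquad
\dim\chi\cdot\log T_X^{(2)}(\tau)=\cM(K^{(2)}).
\end{equation}
The second expression converges by Lemma \ref{kt} below.

\subsection{}
The next lemma makes the argument of \cite[II.6.12]{BW} and
\cite[Lemma 4.1]{BV} quantitative.

\begin{lem}\label{gap}
For all $p$ we have $\Delta_p\ge\kappa^2$ and $\widetilde\Delta_p\ge\kappa^2$.
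\end{lem}

\begin{proof}
Let $S$ be the spin module of $\pL$. As a $\kL$-module, $\Lambda^\bullet\pL_\C^*$
is a sum of two copies of $S\otimes S$. Hence
$\Lambda^\bullet\pL^*\otimes V_\tau$ is a sum of $K$-modules $S\otimes E$, with
$E\subset S\otimes V_\tau$ an irreducible $\kL$-module. Let $\varpi$ be the
highest weight of $E$. By Parthasarathy's formula \cite{Pa}, \cite[II.6]{BW},
the Dirac operator on the bundle associated to $S\otimes E$ has square
$-\Omega+|\varpi+\rho_K|^2-|\rho|^2$, where $\rho_K$ is the half sum of the
positive roots of $\kL_\C$. By \eqref{kuga}, the Laplacian on this bundle is at
least $|\lambda|^2-|\varpi+\rho_K|^2$.

The weights of $S$ are $\frac12\sum\pm\beta_j$. So $\varpi+\rho_K$ is the
projection to $i\tL$ of the sum of a weight of $\tau$ and an element
$\frac12\sum_{\alpha\in\Delta^+}\pm\alpha$. The latter is a weight of the
$\gL_\C$-module with highest weight $\rho$. The sum therefore lies in the
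convex hull of $W\lambda$. By \eqref{xw},
$|\varpi+\rho_K|^2\le\max_w|\xi_w|^2\le|\lambda|^2-\kappa^2$.
\end{proof}

\section{Heat kernel estimates}\label{heat}

For $Y\in i\kL$ and $\mathfrak s\in\{\kL,\pL,\gL\}$ put
\[
j_{\mathfrak s}(Y)=\det{}^{1/2}\left(\frac{\sinh(\ad Y/2)}{\ad Y/2}
\Big|_{\mathfrak s_\C}\right),\qquad A(Y)=\ad Y|_{\pL_\C}.
\]
The operator $A(Y)$ is Hermitian with trace zero. We use two known formulas.
The first is Bismut's formula for the orbital integral of the identity
\cite[Theorem 6.1.1]{Bi}. If $\nu$ is a unitary representation of $K$, the
kernel of $\exp(t(\Omega+|\rho|^2))$ on the associated bundle over
$\widetilde X$ has, on the diagonal, the trace
\begin{equation}\label{bismut}
(4\pi t)^{-\dim\gL/2}\int_{i\kL}\frac{j_\kL(Y)}{j_\pL(Y)}\,
\tr e^{\nu(Y)}\,e^{-|Y|^2/4t}\,dY .
\end{equation}
The second is Kirillov's character formula \cite[Chapter 8]{BGV}. Let $U$ be
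the adjoint group of the compact form $i\qL$, acting on $\qL$, with Haar
probability measure $du$. Then
\begin{equation}\label{kirillov}
j_\gL(Y)\tr e^{\tau(Y)}=\dim\tau\int_Ue^{\langle u\lambda,Y\rangle}\,du .
\end{equation}
Since $j_\gL=j_\kL j_\pL$, equations \eqref{kuga} and \eqref{bismut} give
\begin{equation}\label{gen}
\sum_ps^ph_t^p=\frac{e^{-t|\lambda|^2}}{(4\pi t)^{\dim\gL/2}}
\int_{i\kL}\frac{\det(1+se^{A(Y)})}{j_\pL(Y)^2}\,
j_\gL(Y)\tr e^{\tau(Y)}\,e^{-|Y|^2/4t}\,dY .
\end{equation}

We give $U$ the bi-invariant metric induced by the invariant form. The
following lemma is an instance of the classical bound for the volume of a real
algebraic set in terms of its degree.

\begin{lem}\label{volume}
Let $f\colon U\to\pL$ be the restriction of a linear map $\End(\qL)\to\pL$.
Then
\[
\int_Ue^{-|f(u)|^2}\det(1+df_u^*df_u)^{1/2}\,du\le C,
\]
with $C$ independent of $f$.
\end{lem}

\begin{proof}
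The metric of $U$ is induced by a multiple of the Hilbert--Schmidt norm on
$\End(\qL)$. Up to a constant, the integral is therefore
$\int_Ze^{-|y|^2}d\!\vol$, where $Z=\{(u,y):y=f(u)\}\subset\End(\qL)\times\pL$.
It suffices to bound the volume of $Z\cap(U\times Q)$ uniformly over all unit
cubes $Q\subset\pL$.

By the Cauchy--Binet formula and the area formula, this volume is at most
\[
\sum_\pi\int_{\pi(U\times Q)}\#\bigl(Z\cap\pi^{-1}(x)\bigr)\,dx ,
\]
where $\pi$ runs over the coordinate projections to $\R^{\dim U}$. The sets
$\pi(U\times Q)$ have bounded volume. The group $U$ is open in the automorphism
group of $i\qL$, which is defined by quadratic equations. So if $x$ is a
regular value of $\pi|_Z$, the points of $Z\cap\pi^{-1}(x)$ are isolated points
of a real algebraic set defined by equations of degree at most $2$ in a fixed
number of variables. Their number is bounded by Milnor's theorem \cite{Mi}.
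Almost every $x$ is a regular value, and the lemma follows.
\end{proof}

\begin{prop}\label{heatbound}
For all $\tau$ and $0<t\le1$ we have $\sum_ph_t^p\le Ct^{-d/2}\dim\tau$.
\end{prop}

\begin{proof}
If $a_1,\dots,a_d$ are the eigenvalues of $A(Y)$, then
\[
\Phi(Y):=\frac{\det(1+e^{A(Y)})}{j_\pL(Y)^2}=\prod_ja_j\coth(a_j/2)
\le\prod_j(2+|a_j|).
\]
Write $u\lambda=\xi(u)+\eta(u)$ with $\xi(u)\in i\kL$ and $\eta(u)\in\pL$. We
insert \eqref{kirillov} in \eqref{gen} with $s=1$ and complete the square. This
gives
\[
\sum_ph_t^p=\frac{\dim\tau}{(4\pi t)^{d/2}}\int_Ue^{-t|\eta(u)|^2}
\int_{i\kL}\Phi(2t\xi(u)+Y)\,\frac{e^{-|Y|^2/4t}}{(4\pi t)^{\dim\kL/2}}\,dY\,du .
\]
Let $b_j(u)$ be the singular values of $A(\xi(u))$. Those of $A(2t\xi(u)+Y)$
are at most $2tb_j(u)+C|Y|$. Since $t\le\sqrt t$, we get
\[
\Phi(2t\xi(u)+Y)\le C(1+|Y|)^d\prod_j(1+tb_j(u)^2)^{1/2}.
\]
The Gaussian mean of $(1+|Y|)^d$ is bounded for $t\le1$.

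Now let $f=\sqrt t\,\eta$. For $B\in\pL$, the derivative of $\eta$ along the
curve $s\mapsto\exp(s\ad iB)u$ at $s=0$ is the $\pL$-component of
$[iB,\xi(u)+\eta(u)]$, which is $-iA(\xi(u))B$. Thus the restriction of $df_u$
to a $d$-dimensional subspace has the singular values $\sqrt t\,b_j(u)$. Hence
\[
\prod_j(1+tb_j(u)^2)^{1/2}\le\det(1+df_u^*df_u)^{1/2},
\]
and Lemma \ref{volume} completes the proof.
\end{proof}

We transfer this bound to $X$. For an even function $g$ on $\R$ put
$\hat g(r)=\int_\R g(x)\cos(rx)\,dx$. Let $e\in\{0,\kappa^2\}$. The wave
operator $\cos(x\sqrt{\Delta_p-e})$ has propagation speed one \cite{CGT}, and
every $\gamma\in\Gamma\setminus\{1\}$ moves every point of $\widetilde X$ by at
least $\ell_X$. Therefore
\begin{equation}\label{speed}
\Tr\hat g\bigl(\sqrt{\Delta_p-e}\,\bigr)
=\Tr_\Gamma\hat g\Bigl(\sqrt{\widetilde\Delta_p-e}\,\Bigr)
\quad\text{for even } g\in C_c^\infty(-\ell_X,\ell_X).
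\end{equation}

\begin{corollary}\label{weyl}
Let $N_p(R)$ be the number of eigenvalues of $\Delta_p$ in $[0,R^2]$, and let
$\widetilde N_p(R)$ be the $\Gamma$-trace of the corresponding spectral
projection of $\widetilde\Delta_p$. Then
\[
N_p(R)+\widetilde N_p(R)\le Cv(1+R)^d .
\]
\end{corollary}

\begin{proof}
We may assume $R\ge1$. Proposition \ref{heatbound} with $t=R^{-2}$ gives the
bound for $\widetilde N_p$. Fix an even
$g\in C_c^\infty(-\varepsilon,\varepsilon)$ with $\hat g\ge0$ on $\R$ and
$\hat g\ge1$ on $[-1,1]$. Applying \eqref{speed} to $Rg(Rx)$, we obtain
\[
N_p(R)\le\Tr\hat g\bigl(\sqrt{\Delta_p}/R\bigr)
=\int\hat g(r/R)\,d\widetilde N_p(r)\le CvR^d ,
\]
because $\hat g$ is rapidly decreasing.
\end{proof}

\section{The $L^2$-torsion}\label{l2}

The formulas in this section are equivalent to those obtained from the
Plancherel theorem in \cite[\S5]{BV} and \cite{MP2}. We derive them from
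\eqref{gen}, in a form which shows the dependence on $\lambda$.

\begin{lem}\label{kt}
There is a constant $c_G>0$ such that
\begin{equation}\label{ktform}
k_t=(-1)^{n+1}c_G\sum_{w\in W}\det(w)\,e^{-tx_w^2}
\int_\R\Pi(\xi_w+iyH)\,e^{-ty^2}\,dy .
\end{equation}
Moreover, $|k_t|\le Ct^{-1/2}\dim\tau$ for $t\ge1$.
\end{lem}

\begin{proof}
For $Y\in i\tL$ we have
\[
j_\pL(Y)^{-2}\,\frac{d}{ds}\det(1-se^{A(Y)})\Big|_{s=1}
=(-1)^{n+1}\prod_j\beta_j(Y)^2 .
\]
The product on the right, multiplied by the Jacobian in Weyl's integration
formula for $\kL$, is a positive constant times $\Pi(Y)^2$. By Weyl's character
formula,
$\Pi(Y)j_\gL(Y)\tr e^{\tau(Y)}=\sum_w\det(w)e^{\langle w\lambda,Y\rangle}$.
So \eqref{gen} gives
\[
k_t=(-1)^{n+1}c\,t^{-\dim\gL/2}\sum_w\det(w)\,e^{-tx_w^2}
\int_{i\tL}\Pi(Y)\,e^{-|Y-2t\xi_w|^2/4t}\,dY .
\]
Let $r=\dim\tL$. After the substitution $Y=2t(\xi_w+Y')$, the integral becomes
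\[
(2t)^{r+|\Delta^+|}(\pi/t)^{r/2}\bigl(e^{\partial_\tL^2/4t}\Pi\bigr)(\xi_w),
\]
where $\partial_\tL^2$ is the sum of the second derivatives in an orthonormal
basis of $i\tL$. Since $\Pi$ is harmonic, $\partial_\tL^2$ may be replaced by
$-\partial_H^2$, and
\[
\bigl(e^{-\partial_H^2/4t}\Pi\bigr)(\xi_w)
=(t/\pi)^{1/2}\int_\R\Pi(\xi_w+iyH)e^{-ty^2}\,dy .
\]
The powers of $t$ cancel because $\dim\gL=r+1+2|\Delta^+|$. This proves
\eqref{ktform}.

For every root $\alpha$ we have $|\langle\alpha,w\lambda\rangle|\ge c$. As
$\xi_w+iyH=w\lambda+(iy-x_w)H$, it follows that
$|\Pi(\xi_w+iyH)|\le C\,\Pi(\lambda)(1+|x_w|+|y|)^{|\Delta^+|}$. This gives the
estimate.
\end{proof}

If $Q$ is an even polynomial and $x\in\R$, then
\[
\cM\Bigl(e^{-tx^2}\int_\R Q(iy)e^{-ty^2}dy\Bigr)=-\pi\int_0^{|x|}Q(s)\,ds .
\]
Indeed, for $Q(s)=s^{2j}$ the left hand side equals
$\frac12(-1)^j\Gamma(j+\frac12)\Gamma(-j-\frac12)|x|^{2j+1}$. Using
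$\det(w)=\Pi(\lambda)/\Pi(w\lambda)$, we conclude that
\begin{equation}\label{l2form}
\log T_X^{(2)}(\tau)=(-1)^nc_G'\vol(X)\dim\tau\cdot L(\lambda),\qquad
L(\lambda)=\sum_{w\in W}\int_0^{|x_w|}\frac{\Pi(\xi_w+sH)}{\Pi(w\lambda)}\,ds,
\end{equation}
with $c_G'>0$.

\begin{proof}[Proof of Proposition \ref{size}]
We must show that $c|\lambda|\le L(\lambda)\le C|\lambda|$. The simple Lie
algebras with $\rk_\C G-\rk_\C K=1$ are $\mathfrak{so}(p,q)$ with $p,q$ odd and
$p+q\ge4$, and $\mathfrak{sl}_3(\R)$.

In the first case the root system is $D_{r+1}$ and $H$ is a coordinate
direction. Let $l_0>\dots>l_r\ge0$ be the absolute values of the coordinates of
$\lambda$. Up to a positive constant, $L(\lambda)$ equals
\begin{equation}\label{lagrange}
\sum_{k=0}^r\int_0^{l_k}\prod_{j\ne k}\frac{s^2-l_j^2}{l_k^2-l_j^2}\,ds
=l_r+\sum_{k=0}^{r-1}\int_{l_{k+1}}^{l_k}Q_k(s^2)\,ds .
\end{equation}
Here $Q_k$ is the polynomial of degree at most $r$ which is $1$ at
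$l_0^2,\dots,l_k^2$ and $0$ at $l_{k+1}^2,\dots,l_r^2$. By Rolle's theorem,
$Q_k'$ has a zero in each of the $r-1$ open intervals between consecutive nodes
other than $(l_{k+1}^2,l_k^2)$. Hence it has no zero in that interval, and
$0\le Q_k\le1$ there. On $[l_{k+1},l_k]$, the function $Q_k(s^2)$ is thus a
nonnegative polynomial of degree at most $2r$ with maximum $1$. By the
equivalence of norms on such polynomials, its mean value lies between $c$ and
$1$. So \eqref{lagrange} lies between $c\,l_0$ and $l_0$.

In the second case write $\lambda=(y_1,y_2,y_3)$ with $\sum y_i=0$. The vector
$H$ is proportional to $(1,1,-2)$. Up to a positive constant, $L(\lambda)$
equals
\[
\sum_{k=1}^3\int_0^{|y_k|}\frac{9s^2-(y_i-y_j)^2}{9y_k^2-(y_i-y_j)^2}\,ds
=\frac{6pq^2+4q^3-p^3}{9q(p+q)},
\]
where $\{i,j,k\}=\{1,2,3\}$, and $0<p\le q$ are the numbers $y_1-y_2$ and
$y_2-y_3$ in increasing order. This lies between $4q/9$ and $2q/3$.
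\end{proof}

For $\Spin(3,1)$ and the highest weight $(k_1,k_2)$ we have $l_0=k_1+1$,
$l_1=|k_2|$ and $\dim\tau=l_0^2-l_1^2$. The constant in \eqref{l2form} is fixed
by the known value $-\vol(X)/6\pi$ for the trivial representation
\cite{Lo}, \cite{BV}. We get
\begin{equation}\label{l2three}
\log T_X^{(2)}(\tau)=-\frac{\vol(X)}{6\pi}(l_0-l_1)(l_0^2+4l_0l_1+l_1^2).
\end{equation}

\section{Comparison of the two torsions}\label{proofs}

\subsection{}
Put $a=1+\kappa$. By Lemma \ref{gap} we can define a signed measure $\omega$ on
$[0,\infty)$ by
\[
\int F\,d\omega=\sum_p(-1)^pp\left(\Tr F\bigl(\sqrt{\Delta_p-\kappa^2}\,\bigr)
-\Tr_\Gamma F\Bigl(\sqrt{\widetilde\Delta_p-\kappa^2}\,\Bigr)\right).
\]
Corollary \ref{weyl} gives $|\omega|([0,R])\le Cv(a+R)^d$. For an even Schwartz
function $g$ put $\cD(g)=\int\hat g\,d\omega$. We have
\[
\bigl(1+(r/a)^{d+1}\bigr)|\hat g(r)|\le\|g\|_1+a^{-d-1}\|g^{(d+1)}\|_1,
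\]
and hence
\begin{equation}\label{Dbound}
|\cD(g)|\le Cva^d\left(\|g\|_1+a^{-d-1}\|g^{(d+1)}\|_1\right).
\end{equation}
Choose an even smooth function $\psi$ with $\psi(x)=0$ for
$|x|\le\ell_X-\varepsilon/2a$, with $\psi(x)=1$ for
$|x|\ge\ell_X-\varepsilon/4a$, and with $|\psi^{(j)}|\le Ca^j$ for
$0\le j\le d+1$. By \eqref{speed}, $\cD(g)=\cD(\psi g)$. Let
$g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, so that $\hat g_t(r)=e^{-tr^2}$. Then
\begin{equation}\label{diff}
K(t)-K^{(2)}(t)=e^{-t\kappa^2}\cD(\psi g_t).
\end{equation}
The function $\psi$ is supported in $|x|\ge\varepsilon/2$. So the $L^1$-norms
of $\psi g_t$ and of its first $d+1$ derivatives are $O(t)$ for $t\le1$ and
bounded for $t\ge1$, with constants depending only on $G$, $\varepsilon$ and
$a$.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{ratio}]
Let $\kappa>0$. Then $b=0$, and by \eqref{deftor} the difference to be
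estimated equals
\begin{equation}\label{error}
\frac12\int_0^\infty\bigl(K(t)-K^{(2)}(t)\bigr)\frac{dt}t .
\end{equation}
For $x\ne0$ we have
\begin{equation}\label{laplace}
\int_0^\infty e^{-t\kappa^2}g_t(x)\frac{dt}t=\frac{e^{-\kappa|x|}}{|x|}.
\end{equation}
By \eqref{Dbound} and the preceding remark, we may interchange $\cD$ and the
$t$-integral. Thus \eqref{error} equals $\frac12\cD(g)$ with
$g(x)=\psi(x)e^{-\kappa|x|}/|x|$. For $0\le j\le d+1$,
\[
\|g^{(j)}\|_1\le Ca^j\int_{\ell_X-\varepsilon/2a}^\infty e^{-\kappa x}dx
\le Ca^j\kappa^{-1}e^{-\kappa\ell_X}.
\]
Since $a\le C\kappa$, the theorem follows from \eqref{Dbound}. The corollary
follows from Proposition \ref{size} and
$\kappa^{d-1}\le Ce^{\kappa\varepsilon/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wall}]
Now $\kappa=0$ and $a=1$. By \eqref{deftor}, twice the difference
$\log T_X(\tau,\chi)-\dim\chi\cdot\log T_X^{(2)}(\tau)$ equals
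\[
\int_0^1\bigl(K-K^{(2)}\bigr)\frac{dt}t
-b\,\frac{d}{ds}\frac1{\Gamma(s+1)}\bigg|_{s=0}
-\int_1^\infty K^{(2)}\frac{dt}t+\int_1^\infty(K-b)\frac{dt}t .
\]
The first term is $O(v)$ by \eqref{diff} and \eqref{Dbound}. The second is
$O(v)$ by Corollary \ref{weyl}, and the third by Lemma \ref{kt}. The integral
$\int_1^\infty e^{-t\mu}dt/t$ equals $\log(1/\mu)+O(1)$ for $0<\mu<1$, and is at
most $e^{-\mu}$ for $\mu\ge1$. Summing over the eigenvalues with the help of
Corollary \ref{weyl}, we obtain the theorem.
\end{proof}

\subsection{}
We turn to Theorem \ref{sharp}. Let $G=\Spin(2n+1,1)$, let $\chi$ be trivial
and let $\tau=\tau(m)$. Constants may now depend on $X$ and on the ray. Put
$l_k=\tau_{k+1}+m+n-k$ for $0\le k\le n$. Let $\sigma_k^\pm$ be the two
representations of $M=\Spin(2n)$ whose highest weights, shifted by $\rho_M$,
are obtained from $(l_0,\dots,l_n)$ by omitting $l_k$ and giving the last
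remaining entry either sign. Let $\varphi_k=\tr\sigma_k^++\tr\sigma_k^-$.

For $\gamma\in\Gamma\setminus\{1\}$ let $\ell_\gamma$ be its length,
$m_\gamma\in M$ its holonomy, and $n_\gamma$ its index in its centralizer in
$\Gamma$. Put
\[
d_\gamma=\frac{e^{-n\ell_\gamma}}
{n_\gamma\det(1-e^{-\ell_\gamma}m_\gamma|_{\R^{2n}})}>0 .
\]
The Selberg trace formula \cite[Theorem 6.7]{Wa}, together with the computation
of the principal series characters in \cite[Proposition 4.2 and its
proof]{MP1}, gives
\[
K(t)-K^{(2)}(t)=\sum_{[\gamma]\ne1}\ell_\gamma d_\gamma\,g_t(\ell_\gamma)
\sum_{k=0}^n(-1)^{k+1}e^{-tl_k^2}\varphi_k(m_\gamma).
\]
The number of conjugacy classes with $\ell_\gamma\le R$ is $O(e^{2nR})$. So for
$l_n>n$ we may integrate term by term. By \eqref{error} and \eqref{laplace},
\begin{equation}\label{geod}
\log T_X(\tau(m))-\log T_X^{(2)}(\tau(m))=\frac12\sum_{[\gamma]\ne1}d_\gamma
\sum_{k=0}^n(-1)^{k+1}e^{-l_k\ell_\gamma}\varphi_k(m_\gamma).
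\end{equation}
This identity is a form of the relation between torsion and Selberg zeta
functions due to Br\"ocker \cite{Br} and Wotzke \cite{Wo}. For $n=1$ it
underlies \cite{Mu2}. What we add is that its leading terms cannot cancel.

\begin{proof}[Proof of Theorem \ref{sharp}]
Weyl's dimension formula gives $|\varphi_k|\le Cm^{n(n-1)/2}$. With
\eqref{geod} this proves the upper bound.

Now let $l_k=m+n-k$. Since the length spectrum is discrete, the same estimate
shows that $e^{m\ell_X}$ times \eqref{geod} equals $F(m)+o(1)$, where
\[
F(m)=\frac12\sum_{\ell_\gamma=\ell_X}d_\gamma F_\gamma(m),\qquad
F_\gamma(m)=\sum_{k=0}^n(-1)^{k+1}e^{-(n-k)\ell_X}\varphi_k(m_\gamma).
\]
If $\vartheta_1,\dots,\vartheta_n$ are the rotation angles of $m_\gamma$, Weyl's
character formula says that
\[
\varphi_k(m_\gamma)=
\frac{\det\bigl(2\cos(l_i\vartheta_j)\bigr)_{i\ne k,\ 1\le j\le n}}
{\prod_{i<j}(2\cos\vartheta_i-2\cos\vartheta_j)} .
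\]
For every $m\in\Z$ the right hand side is a trigonometric polynomial in the
angles. We use it to define $F(m)$ for all $m\in\Z$. Where the denominator
vanishes, its value is given by l'H\^opital's rule along a generic line. Hence
$F(m)$ is a finite sum of terms $p(m)\zeta^m$, with $p$ a polynomial and
$|\zeta|=1$. A function of this form which tends to zero as $m\to+\infty$
vanishes on all of $\Z$. It is therefore enough to show that $F(-1)\ne0$.

For $m=-1$ we have $(l_0,\dots,l_n)=(n-1,\dots,0,-1)$. Let $n\ge2$. The
determinant has two equal rows unless $k=n$ or $k=n-2$. By Vandermonde's
formula, $\varphi_n=2$ and $\varphi_{n-2}=-2$. So
$F_\gamma(-1)=2(-1)^{n+1}(1-e^{-2\ell_X})$. For $n=1$ we get
$F_\gamma(-1)=2(1-e^{-\ell_X}\cos\vartheta_1)>0$. In both cases all terms of
$F(-1)$ are nonzero and have the same sign.
\end{proof}

\section{Self-conjugate representations in dimension three}\label{three}

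In this section $G=\Spin(3,1)$, and constants may depend on $X$. The
representation $V_m$ has highest weight $(m,0)$ and dimension $(m+1)^2$.

\begin{corollary}\label{oneside}
Let $X$ be a closed oriented hyperbolic $3$-manifold. For all $m\ge1$ and all
unitary $\chi$,
\[
-\log T_X(V_m,\chi)\le\dim\chi\left(\frac{\vol(X)}{6\pi}m^3+Cm^2\right).
\]
\end{corollary}

\begin{proof}
The $K$-types of $V_m$ have highest weights $k=0,\dots,m$. On the corresponding
summands, $\Delta_0$ and $\Delta_3$ equal $\nabla^*\nabla+m(m+2)-k(k+1)$; see
\cite[\S5]{MP1}. Thus $\Delta_0,\Delta_3\ge1$. By the Hodge decomposition,
$\Delta_1$ and $\Delta_2$ then have the same eigenvalues in $(0,1)$. So the
term involving the eigenvalues in Theorem \ref{wall} equals
$\frac12\sum\log(1/\mu)\ge0$, the sum being over these common eigenvalues.
It remains to apply \eqref{l2three}.
\end{proof}

\subsection{}
We construct the representations $\chi_z$. The idea of deforming a reflection
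group by changing the entries of its Gram matrix at non-adjacent faces is
classical \cite{Vi}. We apply it to the Clifford algebra.

Let $v_1,\dots,v_N\in\R^{3,1}$ be the unit normals of the faces of $P$, and let
$\Gamma_P$ be the group generated by the reflections in the faces. In the
Clifford algebra of $\R^{3,1}$, with $v_i^2=1$, the $v_i$ generate a group
$\widehat\Gamma_P$. It contains $-1$ and maps onto $\Gamma_P$, and its even part
lies in $G$. The Coxeter presentation of $\Gamma_P$ shows that
$\widehat\Gamma_P$ is presented by the generators $v_i$ and a central
involution $-1$, with the relations
\begin{equation}\label{rel}
v_i^2=1,\qquad v_iv_j=-v_jv_i\quad\text{for adjacent faces } i,j .
\end{equation}
Indeed, the map from the group so presented to $\Gamma_P$ has kernel $\{\pm1\}$,
and $-1\ne1$ in the Clifford algebra.

For $z\in\C$ let $q_z$ be the symmetric bilinear form on $\C^N$ with
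\[
q_z(e_i,e_j)=(1-z)\delta_{ij}+z\langle v_i,v_j\rangle ,
\]
and let $\Cl_z$ be its Clifford algebra. The elements $e_i\in\Cl_z$ satisfy
\eqref{rel}. Left multiplication by them defines a representation $\chi_z$ of
$\widehat\Gamma_P$ on $\Cl_z$. In the basis of ordered products of the $e_i$,
its matrix entries are polynomials in $z$. Its determinant is $\pm1$, because
the generators are involutions. Let $I\subset[-1,1]$ be an interval around $0$
on which $q_z$ is positive definite on $\R^N$. For $z\in I$ the $e_i$ lie in a
compact Pin group, so $\chi_z$ is unitarizable.

The image of $\chi_0$ is finite. Let $\Gamma$ be its kernel. An element of
$\Gamma$ is a word in which each $v_i$ occurs an even number of times, and
$-1\notin\Gamma$. So $\Gamma\subset G$, and $\Gamma$ embeds in the kernel of
$\Gamma_P\to(\Z/2)^N$. This kernel is torsion free, since a nontrivial element
of finite order in $\Gamma_P$ is conjugate to a product of distinct commuting
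generators. Hence $X=\Gamma\bs\bH^3$ is a closed hyperbolic manifold.

\begin{lem}\label{spinor}
Let $m\ge1$. The $\Gamma$-module $V_m\otimes\chi_1$ has a filtration with $2^N$
quotients. Each of them is the restriction of a representation of $G$ with one
of the four highest weights $(m\pm\frac12,\pm\frac12)$.
\end{lem}

\begin{proof}
The $v_i$ span $\R^{3,1}$. So $e_i\mapsto v_i$ defines a surjection from $\Cl_1$
onto the complex Clifford algebra $M_4(\C)$ of $\R^{3,1}$. Its kernel is
generated by the radical of $q_1$ and is nilpotent. Hence $\Cl_1$ has $2^{N-2}$
composition factors as a left module, all isomorphic to $\C^4$. As a
representation of $G$, $\C^4$ is the sum of the standard representation of
$\operatorname{SL}_2(\C)$ and its conjugate. The lemma follows from the
Clebsch--Gordan formula.
\end{proof}

\subsection{}
Next we study the torsion as a function of $z$. Recall that for an acyclic
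unimodular representation the analytic torsion of $X$ equals the Reidemeister
torsion \cite{Mu1}.

\begin{lem}\label{poly}
For all large $m$ there is a polynomial $R_m\in\C[z]$ of degree at most $Cm^2$
with the following properties.
\begin{enumerate}
\item If $z\in I$ and $R_m(z)\ne0$, then $|R_m(z)|=T_X(V_m,\chi_z)^{-1}$.
\item $\log|R_m(1)|=2^N\frac{\vol(X)}{6\pi}m^3+O(m^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a triangulation of $X$ and lifts of its simplices. The cochain complex
\[
C^0\xrightarrow{d_0}C^1\xrightarrow{d_1}C^2\xrightarrow{d_2}C^3
\]
with coefficients in $V_m\otimes\chi_z$ consists of based spaces of dimension
$O(m^2)$. The entries of the $d_i$ are polynomials in $z$ of degree bounded
independently of $m$. Choose a subset $B_1$ of the basis of $C^1$ with
$\dim C^0$ elements, and a subset $B_2$ of the basis of $C^2$ with $\dim C^3$
elements. Let $D_0$ be the minor of $d_0$ with rows $B_1$, let $D_2$ be the
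minor of $d_2$ with columns $B_2$, and let $D_1$ be the minor of $d_1$ with the
complementary columns and rows. If $D_0D_2\ne0$, the complex is acyclic if and
only if $D_1\ne0$, and then its torsion is $\pm D_1/(D_0D_2)$
\cite[Theorem 2.2]{Tu}. With our convention for $T_X$, the absolute value of
this quotient is the inverse of the Reidemeister torsion.

By Lemmas \ref{spinor} and \ref{gap}, the complex is acyclic at $z=1$. So it is
acyclic over $\C(z)$, and its torsion $R_m\in\C(z)^*$ is, up to sign,
independent of $B_1$ and $B_2$. By the Borel density theorem, $V_m$ is
irreducible under $\Gamma$. If $(m+1)^2>2^N$, there is thus no nonzero
$\Gamma$-map from $V_m^*$ to $\chi_z$ or from $V_m$ to $\chi_z^*$. So $H^0=0$
and, by Poincar\'e duality, $H^3=0$ for every $z\in\C$. For each $z$ we can
therefore choose $B_1,B_2$ with $D_0(z)D_2(z)\ne0$. It follows that $R_m$ has
no poles, that $\deg R_m\le Cm^2$, and that (1) holds.

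The Reidemeister torsion is multiplicative in short exact sequences of acyclic
unimodular representations. Hence $\log|R_m(1)|$ is the sum of the numbers
$-\log T_X(\tau)$ over the $2^N$ quotients $\tau$ in Lemma \ref{spinor}. Each of
them has $\kappa=1/2$ and dimension $O(m^2)$. Theorem \ref{main} and
\eqref{l2three} give $-\log T_X(\tau)=\vol(X)m^3/6\pi+O(m^2)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
For an integer $j\ge1$ let $\mathcal E_j$ be the set of all $z\in I$ which lie
within $m^{-j}$ of a zero of $R_m$ for infinitely many $m$. There are at most
$Cm^2$ such zeros, and $\sum_mm^{2-js}<\infty$ for $s>3/j$. So $\mathcal E_j$
has Hausdorff dimension at most $3/j$, and $\mathcal E=\bigcap_j\mathcal E_j$
has dimension zero.

Let $z\in I\setminus\mathcal E$, and choose $j$ with $z\notin\mathcal E_j$. For
large $m$, every zero $\zeta$ of $R_m$ satisfies $|z-\zeta|\ge m^{-j}$, and
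therefore
\[
|1-\zeta|\le2+|z-\zeta|\le3m^j|z-\zeta| .
\]
Taking the product over the zeros, we get
$|R_m(z)|\ge(3m^j)^{-Cm^2}|R_m(1)|$. By Lemma \ref{poly},
\[
-\log T_X(V_m,\chi_z)\ge2^N\frac{\vol(X)}{6\pi}m^3-O_z(m^2\log m).
\]
Corollary \ref{oneside} gives the opposite inequality. This proves the first
assertion. Every irreducible representation of $G$ other than the $V_m$ is
covered by Corollary \ref{ratio}, so the second assertion follows.
\end{proof}

\end{document}
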